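\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rigidity of Hua-Pickrell diffusions]{Optimal rigidity of Hua-Pickrell diffusions, uniformly in time and in the initial condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auer and Voit proved under moment conditions that the empirical measures $\mu_{N,t}$ of $\beta$-Hua-Pickrell diffusions with $N$ particles converge weakly, for each time $t$, to deterministic measures $\mu_t$. We show that, with high probability, the Kolmogorov distance between $\mu_{N,t}$ and $\mu_t$ exceeds its initial value by at most $C\log N/N$. This holds for all drift parameters, confining or not, and $C$ does not depend on $t\ge0$, on $\beta\in[1,\infty]$, or on the initial data, which are arbitrary. The order $\log N/N$ is optimal for every finite $\beta$.

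We also determine the behavior of $\mu_t$ for $t\to\infty$ for all parameters. There are three phases, in which none, a part, or all of the mass escapes to infinity. The remaining mass converges to an explicit measure, and the exponential growth rates of the escaping mass are uniformly distributed.
\end{abstract}

\maketitle

\section{Introduction}

Hua-Pickrell diffusions were introduced by Assiotis \cite{As} and studied for general inverse temperatures by Auer and Voit \cite{AV}. For $N\ge2$, $\beta\in[1,\infty]$ and $a,b\in\R$, they are the solutions of
\begin{equation}\label{sde}
dX_{j,t}=2\sqrt{\frac{1+X_{j,t}^2}{\beta N}}\,dB_{j,t}+2\Bigl[b-aX_{j,t}+\frac1N\sum_{k\colon k\ne j}\frac{1+X_{j,t}X_{k,t}}{X_{j,t}-X_{k,t}}\Bigr]dt\qquad(j=1,\ldots,N)
\end{equation}
on the Weyl chamber $C_N^A=\{x\in\R^N:x_1\le\ldots\le x_N\}$, with no noise for $\beta=\infty$. Our $a,b$ are the quotients $a_N/N$, $b_N/N$ of \cite{AV}. By Theorem 1.1 of \cite{AV}, there is a unique strong solution for every starting point $X_0\in C_N^A$, and almost surely it lies in the interior of $C_N^A$ for all $t>0$. We put $\mu_{N,t}:=\frac1N\sum_j\delta_{X_{j,t}}$.

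The main limit result of \cite{AV}, Theorem 1.2 there, is the following. Suppose that the parameters tend to $a,b$ for $N\to\infty$, and that all moments of $\mu_{N,0}$ tend to those of a measure $\mu_0\in M^1(\R)$ whose $n$-th moment is bounded by $(\gamma n)^n$ for some $\gamma$. Then, almost surely, $\mu_{N,t}\to\mu_t$ weakly for all $t$, where the Cauchy transforms $G_t(z)=\int(z-x)^{-1}d\mu_t(x)$ satisfy
\begin{equation}\label{pde}
\partial_tG_t(z)=-\partial_z\bigl[(1+z^2)G_t(z)^2+2(b-(1+a)z)G_t(z)\bigr]
\end{equation}
on the upper half plane $\HH$. If $a>0$, then in addition $\mu_t$ tends weakly to an equilibrium measure for $t\to\infty$.

We call a weakly continuous family $(\mu_t)_{t\ge0}\subset M^1(\R)$ with \eqref{pde} a \emph{free Hua-Pickrell flow}. As a preparation we check in Proposition \ref{wellposed} that each $\mu_0\in M^1(\R)$ starts exactly one such flow, and that the moment conditions above can be dropped. Our main result gives the rate of convergence in the Kolmogorov distance $d_K(\mu,\tilde\mu):=\sup_x|(\mu-\tilde\mu)((-\infty,x])|$.

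\begin{theorem}\label{main}
For all $\Gamma,D\ge1$ there is a constant $C=C(\Gamma,D)$ with the following property. Let $N\ge2$, $\beta\in[1,\infty]$ and $|a|,|b|\le\Gamma$. Let $X_0\in C_N^A$ be any starting point and $(\mu_t)_{t\ge0}$ any free Hua-Pickrell flow with parameters $a,b$. Then, for every $t\ge0$,
$$\PP\Bigl(d_K(\mu_{N,t},\mu_t)>d_K(\mu_{N,0},\mu_0)+C\,\frac{\log N}{N}\Bigr)\le N^{-D}.$$
\end{theorem}

No relation between $t$ and $N$ is assumed. Since $d_K$ is invariant under increasing changes of the variable, the theorem also locates the particles which run off to infinity, up to an error $O(\log N)$ in their index. The next result describes for all parameters where the mass goes. Write $u_\pm=\max(\pm u,0)$, and put $\mu_\infty:=0$ for $a\le-1$ and
\begin{equation}\label{equilibrium}
d\mu_\infty(x):=\frac{\sqrt{\bigl((1+a)^2-b^2+2(1+a)bx-a_+^2(1+x^2)\bigr)_+}}{\pi(1+x^2)}\,dx\qquad\text{for }a>-1.
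\end{equation}

\begin{theorem}\label{longtime}
Let $a,b\in\R$, and let $(\mu_t)_{t\ge0}$ be any free Hua-Pickrell flow.
\begin{enumerate}
\item[\rm(1)] The measure $\mu_\infty$ has mass $\min(1,(1+a)_+)$. For $t\to\infty$, $\mu_t$ tends to $\mu_\infty$ in total variation on every compact set, and on all of $\R$ if $a\ge0$.
\item[\rm(2)] For every $v>0$,
$$\lim_{t\to\infty}\mu_t\bigl([-e^{vt},e^{vt}]\bigr)=\min\bigl(1,(1+a+v/2)_+\bigr).$$
\end{enumerate}
\end{theorem}

For $a>0$, $\mu_\infty$ is the equilibrium measure of \cite{AV}. Its support has the endpoints $a^{-2}\bigl(b(a+1)\pm\sqrt{(2a+1)(a^2+b^2)}\bigr)$; the term $b(a+1)$ is printed in \cite{AV} with the opposite sign. For $-1<a\le0$ and $b=0$, $\mu_\infty$ is $1+a$ times the Cauchy distribution. For $a=-1$, $b=0$, part (2) agrees with the explicit formula for even initial measures in Theorem 1.3 of \cite{AV}.

For $\beta<\infty$ and $a\ge0$, the Hua-Pickrell measure $\rho_N$ on $C_N^A$, whose density is proportional to
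$$\prod_j(1+x_j^2)^{\frac\beta2(1-N-Na)-1}e^{\beta Nb\arctan x_j}\prod_{j<k}|x_j-x_k|^\beta,$$
is invariant for \eqref{sde}; see Proposition 3.2 of \cite{AV}. This leads to the following corollary, whose second part shows that the order in Theorem \ref{main} is optimal for every finite $\beta$. We make no such claim for $\beta=\infty$.

\begin{corollary}\label{sharp}
Let $\beta\in[1,\infty)$.
\begin{enumerate}
\item[\rm(1)] If $0\le a\le\Gamma$ and $|b|\le\Gamma$, then $d_K(\frac1N\sum_j\delta_{x_j},\mu_\infty)\le C(\Gamma,D)\log N/N$ outside a set of $\rho_N$-measure at most $N^{-D}$.
\item[\rm(2)] If $a=b=0$ and the flow is started in $\mu_0=\mu_{N,0}$, then
$$\liminf_{N\to\infty}\frac{N}{\log N}\,\sup_{X_0\in C_N^A}\,\sup_{t\ge0}\,\EE\,d_K(\mu_{N,t},\mu_t)\ge\frac1\pi\sqrt{\frac2\beta}.$$
\end{enumerate}
\end{corollary}

Let us relate these results to earlier work. Limit equations for general classes of matrix diffusions, without rates, were derived in \cite{MP,SYY}. For Dyson Brownian motions with bounded initial data, Huang and Landon \cite{HL} proved rigidity for short times, with a polylogarithmic error in the index, by following the Cauchy transform along characteristics; see \cite{AL} for unitary Brownian motion. An error of order $\log N$ was recently obtained by Yu \cite{Y} for Siegel Brownian motion, and it is known for several static $\beta$-ensembles \cite{BMP,CMN}. We know of no earlier rate for \eqref{sde}. The particular difficulty of this model is that the particles may occupy arbitrarily many scales $\log|x|$, and that for $a<0$ there is no confinement which could remove errors made in the past.

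We also use characteristics. In Section \ref{sec-limit} we show that a certain quantity decreases along them, which gives bounds on $\mu_t$ that do not depend on $\mu_0$. The characteristics describe a complex motion in a Morse potential; this potential appears for a related matrix process in \cite{GBL}. In Section \ref{sec-short} we prove Theorem \ref{main} for $t=O(N)$ by means of a Loewner equation driven by $\mu_{N,t}+\mu_t$. The idea of controlling the martingale $\sum_j\arg(z_t-X_{j,t})$ through the conformal geometry of such an equation comes from the coupling of SLE with the Gaussian free field; see \cite{KK} for log-gases. Section \ref{sec-long} contains the proof of Theorem \ref{longtime}. In Section \ref{sec-all} we treat the times $t\ge N$, where distant particles separate from each other and $\log|X_{j,t}|$ is essentially linear in $t$. A comparison principle needed there is proved in the appendix.

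\section{The limit equation and its characteristics}\label{sec-limit}

In this section we construct the free Hua-Pickrell flows and derive a priori bounds for them. Throughout, $|a|,|b|\le\Gamma$, and the constants $C$ and those in $O(\cdot)$ depend only on $\Gamma$ unless stated otherwise. For $z\in\HH$ we write $y=\Im z$. We put
$$c:=1+a,\qquad p(z):=1+z^2,\qquad q(z):=2(b-cz),$$
\begin{equation}\label{energy}
E(z,g):=p(z)g^2+q(z)g+c^2=g^2+2bg+(zg-c)^2.
\end{equation}
Besides the Cauchy transform $G_\mu$ we use $U_\mu(z):=\int\arg(z-x)\,d\mu(x)$, the imaginary part of a primitive of $G_\mu$. As $U_\mu/\pi$ is the Poisson integral of $x\mapsto\mu((x,\infty))$,
\begin{equation}\label{poisson}
\sup_\HH|U_\mu-U_{\tilde\mu}|=\pi\,d_K(\mu,\tilde\mu).
\end{equation}
The transforms of $\mu_t$ and $\mu_{N,t}$ are denoted by $G_t,U_t$ and $G_{N,t},U_{N,t}$. For a flow, \eqref{pde} says that $U_t-U_0+\int_0^t\Im E(z,G_s(z))\,ds$ does not depend on $z$. Letting $z=iy\to\infty$ shows that it vanishes, so
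\begin{equation}\label{hj}
\partial_tU_t(z)=-\Im E(z,G_t(z)).
\end{equation}
For the particles, It\^o's formula shows that $\int f\,d\mu_{N,t}$ has the drift
$$2\int(b-ax)f'\,d\mu_{N,t}+\iint(1+xx')\frac{f'(x)-f'(x')}{x-x'}\,d\mu_{N,t}\,d\mu_{N,t}+\frac{2/\beta-1}N\int pf''\,d\mu_{N,t}.$$
With $f(x)=\log(z-x)$ we get
\begin{equation}\label{ito}
\begin{split}
d\int\log(z-x)\,d\mu_{N,t}(x)={}&\Bigl[a^2-E(z,G_{N,t}(z))-\frac{2/\beta-1}{N}\int\frac{p(x)}{(z-x)^2}\,d\mu_{N,t}(x)\Bigr]dt\\
&-\frac{2}{N\sqrt{\beta N}}\sum_j\frac{\sqrt{p(X_{j,t})}}{z-X_{j,t}}\,dB_{j,t},
\end{split}
\end{equation}
and $f(x)=1/(z-x)$ gives the $z$-derivative of this identity.

Now let $(\nu_s)_{s\ge0}$ be a weakly continuous family of measures of mass $2$ on $\R$, and consider on $\HH$ the Loewner equation
\begin{equation}\label{loewner}
\dot z_s=V_s(z_s),\qquad V_s(z):=p(z)G_{\nu_s}(z)+q(z)=\int\frac{1+zx}{z-x}\,d\nu_s(x)+2b-2az.
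\end{equation}
Put $h(z):=y/|z+i|\in(0,1)$ and $J_s:=\int p(x)|z_s-x|^{-2}\,d\nu_s(x)$.

\begin{lemma}\label{backward}
Along each solution of \eqref{loewner} we have $\frac d{ds}\log y_s=-J_s-2a$ and
\begin{equation}\label{crude}
\Bigl|\frac d{ds}\log(z_s+i)\Bigr|\le\sqrt{2J_s}+C,\qquad \frac{J_s}2-C\le\frac d{ds}\log\frac1{h(z_s)}\le\frac{C}{h(z_s)^2}.
\end{equation}
For all $t>0$ and $z\in\HH$ there is a unique solution on $[0,t]$ with $z_t=z$, and the map $z_t\mapsto z_0$ is injective and holomorphic.
\end{lemma}

\begin{proof}
The first identity is the imaginary part of \eqref{loewner}. Moreover, $V_s(z)/(z+i)=\int\frac{x-i}{z-x}\,d\nu_s(x)+O(1)$ and $|x-i|/|z-x|\le2/h(z)$. This and the Cauchy-Schwarz inequality give \eqref{crude}. For $s\le t$ we conclude that $h(z_s)\ge e^{-Ct}h(z_t)$ and $\int_s^tJ\le2\log(1/h(z_t))+Ct$. Thus the backward solution stays in a compact subset of $\HH$, and the last claim follows.
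\end{proof}

\begin{proposition}\label{wellposed}
For every $\mu_0\in M^1(\R)$ there is exactly one free Hua-Pickrell flow with start in $\mu_0$. Two flows with the same parameters satisfy
\begin{equation}\label{contraction}
d_K(\mu_t,\tilde\mu_t)\le d_K(\mu_0,\tilde\mu_0)\qquad(t\ge0).
\end{equation}
If $\mu_{N,0}\to\mu_0$ weakly and the drift parameters in \eqref{sde} tend to $a,b$, then, almost surely, $\mu_{N,t}\to\mu_t$ weakly for all $t\ge0$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{difference}
E(z,g)-E(z,\tilde g)=\bigl(p(z)(g+\tilde g)+q(z)\bigr)(g-\tilde g).
\end{equation}
So, by \eqref{hj}, $U_s-\tilde U_s$ is constant along the solutions of \eqref{loewner} for $\nu_s=\mu_s+\tilde\mu_s$. Lemma \ref{backward} and \eqref{poisson} now give \eqref{contraction}, and hence uniqueness.

Consider particle systems as in the last assertion; they exist for every $\mu_0$. For fixed $z$, the martingale part of $G_{N,t}(z)$ has quadratic variation at most $C(z)t/N^2$. By \eqref{ito}, Doob's inequality and the Borel-Cantelli lemma,
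$$G_{N,t}(z)-G_{N,0}(z)+\int_0^t\partial_z\bigl[E(z,G_{N,s}(z))\bigr]ds\longrightarrow0$$
almost surely, locally uniformly in $t$. These functions are holomorphic and locally bounded, so the convergence is also locally uniform in $z$. By the Arzel\`a-Ascoli theorem, every subsequence of $G_{N,t}(z)$ has a locally uniform limit point. It solves \eqref{pde} and consists of Cauchy transforms $G_t$ of measures $\mu_t$ of mass at most $1$. For $z=iy\to\infty$, the functions $zG_t'$ and $z(zG_t)'=-\int zx(z-x)^{-2}d\mu_t(x)$ tend boundedly to $0$. By \eqref{energy}, so does $\partial_t(zG_t)$. Hence $\mu_t(\R)=\lim_{y\to\infty}iyG_t(iy)$ equals $1$ for all $t$. Each limit point is therefore a flow with start in $\mu_0$, and uniqueness gives the convergence.
\end{proof}

We now fix a flow. For $t>0$ and $z\in\HH$ we put
$$W_t(z):=zG_t(z)-c,\qquad\alpha_t(z):=\frac{y}{\Im(1/G_t(z))}-c,\qquad E(z,G_t(z))=:\lambda^2,$$
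where $\lambda=\kappa+i\gamma$ with $\kappa\ge0$. Since $y\le\Im(1/G_t)\le1/|G_t|$,
\begin{equation}\label{alpha-range}
y|G_t(z)|-c\le\alpha_t(z)\le1-c.
\end{equation}
All our bounds on $\mu_t$ come from the next lemma.

\begin{lemma}\label{char}
Let $t>0$, $z\in\HH$ and $\alpha=\alpha_t(z)$. Then:
\begin{enumerate}
\item[\rm(1)] $|\lambda|^2\le C(1+1/t)$;
\item[\rm(2)] $|\gamma|\le2\pi/t$;
\item[\rm(3)] $\alpha\le\kappa+9/t$;
\item[\rm(4)] if $\alpha t\ge100$, then $|G_t(z)|^{-1}\ge C^{-1}(t+|b|t^2)\,e^{2\alpha t}/(\alpha t)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(z_s)_{s\le t}$ solve \eqref{loewner} with $\nu_s=2\mu_s$ and $z_t=z$. Put $g=G_s(z_s)$, $w=z_sg-c$, $\phi=1/g$, $Y=\Im\phi>0$ and $\alpha_s=\alpha_s(z_s)$. By \eqref{pde}, $\dot g=-2gw$ and $\dot w=2g(g+b)$. Thus $g^2+2bg+w^2=\lambda^2$ for all $s$, and
\begin{equation}\label{morse}
\dot\phi=2w\phi=2(z_s-c\phi),\qquad\dot\phi^2=4(\lambda^2\phi^2-2b\phi-1),\qquad\ddot\phi=4(g+b+w^2\phi)=4(\lambda^2\phi-b).
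\end{equation}
In particular $\dot Y=2\alpha_sY$, so that $\xi:=(w-\alpha_s)\phi$ is real. From $w^2\phi=\alpha_s^2\phi+2\alpha_s\xi+\xi^2g$ and $\Im g=-Y|g|^2$ we obtain $\ddot Y/Y=4\alpha_s^2-4(1+\xi^2)|g|^2$. This is the monotonicity formula
\begin{equation}\label{monotone}
\dot\alpha_s=-2\bigl(|g|^2+|w-\alpha_s|^2\bigr)<0.
\end{equation}

(1) By \eqref{alpha-range} and \eqref{monotone}, $|g|^2+|w-\alpha_s|^2\le1/(2t)$ for some $s$. Evaluate $\lambda^2$ at this time.

(2) Let $\gamma\ne0$ and $d:=\pi/(2|\gamma|)$. As $\dot\phi$ is a linear combination of $e^{\pm2\lambda s}$,
$$\dot Y(s-d)+2\cosh(2\kappa d)\,\dot Y(s)+\dot Y(s+d)=0\qquad(d\le s\le t-d).$$
By \eqref{monotone}, $\dot Y$ has at most one zero. So it has a strict sign on $[0,t/2)$ or on $(t/2,t]$, which forces $2d\ge t/2$.

(3) The function $Y$ is annihilated by $\partial_s(\partial_s^2-4\lambda^2)(\partial_s^2-4\bar\lambda^2)$. Hence the values $u_0,\ldots,u_5$ of $e^{-2\kappa s}Y(s)$ at $s=0,t/5,\ldots,t$ satisfy a linear recursion whose characteristic polynomial is monic of degree $5$ with all zeros in the closed unit disc. Therefore $u_5\le31\max_{j\le4}u_j$. If $\alpha>\kappa$, then $\dot Y\ge2\alpha Y$ gives $u_j\le e^{-2(\alpha-\kappa)t/5}u_5$ for $j\le4$. Thus $(\alpha-\kappa)t\le\frac52\log31<9$.

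(4) By (2) and (3), $\kappa t\ge91$ and $|\gamma|\le\kappa/14$. Let $\omega^2=\lambda^2+b^2$. As $\Re\lambda^2>0$, we have $|\omega|\ge\max(|\lambda|,|b|)$. By \eqref{morse} there is $\vartheta\in\mathbb C$ such that, with $\eta=e^{2\lambda s-\vartheta}$,
$$\phi=\frac{1}{\lambda^2}\Bigl(b+\omega\,\frac{\eta+\eta^{-1}}2\Bigr),\qquad w=-\lambda\,\frac{1-\eta^2}{1+2\eta b/\omega+\eta^2}.$$
Suppose that $\Re\vartheta\ge8$. On $[0,2/\kappa]$ we then have $|\eta|\le e^{-4}$, so $\Re w\le-\kappa/2$, and \eqref{monotone} gives $\frac d{ds}(\alpha_s+\kappa/2)^{-1}\ge2$. This is impossible, because $0<(\alpha_s+\kappa/2)^{-1}\le2/\kappa$. Hence $\Re\vartheta<8$, and
$$|\phi(t)|\ge\frac{|\omega|\,e^{2\kappa t}}{C|\lambda|^2}\ge\frac{(t+|b|t^2)\,e^{2\kappa t}}{C(\kappa t)^2}.$$
Since $e^{2u}/u^2$ increases for $u\ge1$, the claim follows from (3).
\end{proof}

By \eqref{energy}, $W_t$ is within $|G_t^2+2bG_t|^{1/2}$ of $\lambda$ or of $-\lambda$. Thus, by Lemma \ref{char}(2),
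\begin{equation}\label{W-lambda}
|\Im W_t|\le\frac{2\pi}t+|G_t^2+2bG_t|^{1/2},\qquad\kappa\le|\Re W_t|+|G_t^2+2bG_t|^{1/2}.
\end{equation}
The function $\Im W_t$ measures the mass on a given scale $r>0$, since
\begin{equation}\label{two-point}
\Im W_t(ir)=-\int\frac{rx\,d\mu_t(x)}{r^2+x^2},\qquad\Im W_t(ir-r)-\Im W_t(ir+r)=\int\frac{4r^2x^2\,d\mu_t(x)}{4r^4+x^4}.
\end{equation}
We next define a radius beyond which this mass is $O(1/t)$. Fix $K_0\ge100$ such that $e^{2K_0}/K_0^2$ exceeds the constant in Lemma \ref{char}(4). For $t\ge1$ let
$$Q_t:=(t+|b|t^2)\frac{e^{2c_-t}}{(1+c_-t)^2}\ge t+|b|t^2,\qquad R_t:=\Bigl(c_++\frac{K_0}t\Bigr)Q_t,$$
and let $R_t:=R_1$ for $t\le1$. Then
\begin{equation}\label{R}
R_t\ge1,\qquad\frac{|b|}{R_t}\le\frac C{1+t},\qquad\frac{\dot R_t}{R_t}\ge2c_--\frac C{1+t}\quad(t\ne1).
\end{equation}

\begin{lemma}\label{apriori}
Let $t>0$, $\tau:=\min(1,\sqrt t)$, $r\ge R_t$ and $\zeta_r(x):=\min\bigl(p(x)/r^2,\,r/\sqrt{p(x)}\bigr)$. Then:
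\begin{enumerate}
\item[\rm(1)] $\mu_t$ has a density which is bounded by $C(1+t)^2/\bigl(\tau(|x|+R_t)\bigr)$;
\item[\rm(2)] $\displaystyle\Bigl|\int\frac{rx}{r^2+x^2}\,d\mu_t\Bigr|+\int\zeta_r\,d\mu_t\le\frac C{1+t}$ \ and \ $\displaystyle\int\frac{r^2}{r^2+x^2}\,d\mu_t\le c_++C\,\frac{1+\log(r/R_t)}{1+t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $z=x+iy$ with $y\le1/2$ we have $|p(z)|\ge p(x)/2$. So Lemma \ref{char}(1) yields $|G_t(z)|\le C/(\tau(1+|x|))$. If $t\le1$ or $c_-t\le100$, then $R_t\le C(1+t)^2$ and we are done. Otherwise $\alpha_t>c_->100/t$ on $\HH$, and Lemma \ref{char}(4) gives in addition $|G_t|\le C/Q_t\le C/R_t$.

(2) We may assume that $t\ge1$. We claim that $|G_t(z)|\le1/Q_t$ for $y\ge R_t$. If not, then $\alpha_t(z)>c_-+K_0/t$ by \eqref{alpha-range}, and Lemma \ref{char}(4) and the choice of $K_0$ give a contradiction. By \eqref{W-lambda}, the claim implies that $|\Im W_t|\le9/t$ for $y\ge R_t$. So both integrals in \eqref{two-point} are $O(1/t)$ for all $r\ge R_t$. Using the second one on the scales $r,2r,4r,\ldots$, we get $\int\min(x^2/r^2,r/|x|)\,d\mu_t\le C/t$. Also $r^{-2}\mu_t([-r,r])\le2|G_t(ir)|/r\le2/t$. This proves the first bound. The integral in the second bound is at most $R_t|G_t(iR_t)|\le c_++K_0/t$ for $r=R_t$, and its derivative with respect to $\log r$ is $\int2r^2x^2(r^2+x^2)^{-2}d\mu_t\le C/t$.
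\end{proof}

\section{Rigidity up to times of order $N$}\label{sec-short}

By \eqref{contraction}, it suffices to prove Theorem \ref{main} for $\mu_0=\mu_{N,0}$. In this section we make this choice, put $d_t:=d_K(\mu_{N,t},\mu_t)$, and show:

\begin{proposition}\label{short}
For all $t\ge0$ and $k\ge1$,
$$\|d_t\|_{L^k(\PP)}\le C\,e^{Ct/N}\,\frac{\log(N(1+t))+k}{N}.$$
In particular, by Markov's inequality with $k=1+D\log N$, Theorem \ref{main} holds for $t\le2N$.
\end{proposition}

We use \eqref{loewner} with the random measures $\nu_s:=\mu_{N,s}+\mu_s$. Along a solution we put
$$\Theta_s:=\int\frac{p(x)\,y_s}{|z_s-x|^3}\,d\nu_s(x)\le J_s,\qquad I_t:=\int_0^t\Theta_s\,ds.$$
All errors will be bounded by $I_t$. The bound on $I_t$ from \eqref{crude} is linear in $t$. The function
$$\Psi_s(z):=\log\frac{|z+iR_s|}{y}\ge\log\frac1{h(z)}>0$$
leads to a logarithmic one.

\begin{lemma}\label{lyapunov}
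Along each solution of \eqref{loewner},
$$\frac d{ds}\Psi_s(z_s)\ge\frac{\Theta_s}2-\frac C{1+s}-Cd_s\qquad(s\ne1).$$
\end{lemma}

\begin{proof}
We omit the index $s$. Let $Z=z+iR$, $r=|Z|\ge\max(R,|z|)$ and $\chi=\Re(iR/Z)\in[0,R/r]$. By \eqref{loewner},
$$\dot\Psi=\int F\,d\nu+\Bigl(2a+\frac{\dot R}R\Bigr)\chi+\Re\frac{2b}Z,\qquad F(x):=\frac{p(x)}{|z-x|^2}+\Re\frac{1+zx}{(z-x)Z}.$$
For $|x|\le2r$, the identity $\frac{1+zx}{z-x}=\frac{p(x)}{z-x}+x$ gives
$$F(x)\ge\frac{p(x)}{2|z-x|^2}-\frac{p(x)}{2r^2}+\frac xr\,\Re\frac rZ.$$
For $|x|>2r$, the identity $\frac{1+zx}{z-x}=\frac{p(z)}{z-x}-z$ gives $F(x)=\chi+O(r/|x|)$, and here also $p(x)y/|z-x|^3=O(r/|x|)$. So in both cases
$$F(x)\ge\frac{p(x)y}{2|z-x|^3}+\chi\Bigl(1-\frac{r^2}{r^2+x^2}\Bigr)+\frac{rx}{r^2+x^2}\,\Re\frac rZ-C\zeta_r(x).$$
The three integrands in Lemma \ref{apriori}(2) have total variation $O(1)$. Their integrals with respect to $\mu_{N,s}$ and $\mu_s$ thus differ by $O(d_s)$. With \eqref{R} we obtain
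$$\dot\Psi\ge\frac\Theta2+\chi\Bigl(2-2c_++2a+2c_--C\,\frac{\log(r/R)}{1+s}\Bigr)-\frac C{1+s}-Cd_s.$$
It remains to note that $2-2c_++2a+2c_-=0$ and $\chi\log(r/R)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
Fix $t>0$ and put
$$u_s:=U_{N,s}-U_s,\qquad\tau:=\min(1,\sqrt t),\qquad n:=N(1+t),\qquad\Lambda:=\log n+\int_0^td_s\,ds.$$

\emph{Step 1: Reduction to finitely many points.} For $1\le j<N$ choose $x_j$ with $\mu_t((-\infty,x_j])=j/N$. Let $\eta_j:=\tau(|x_j|+R_t)n^{-k_0}$ and $w_j:=x_j+i\eta_j$. By Lemma \ref{apriori}(1) we can fix $k_0=k_0(\Gamma)\ge2$ such that $\mu_t([x_j-N\eta_j,x_j+N\eta_j])\le1/N$. Every $\mu\in M^1(\R)$ satisfies
$$\mu((x_j+N\eta_j,\infty))-\frac1N\le\frac{U_\mu(w_j)}\pi\le\mu((x_j-N\eta_j,\infty))+\frac1N.$$
We apply this to $\mu_t$ and $\mu_{N,t}$. As distribution functions are monotone, it follows that
\begin{equation}\label{step1}
d_t\le\max_j|u_t(w_j)|+C/N.
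\end{equation}

\emph{Step 2: Solutions which end near $w_j$.} Let $\mathcal B_j$ be the disc with center $w_j$ and radius $\eta_j/2$, and for $L\ge1$ let
$$S_{j,L}:=\Bigl\{z\in\HH:\ \Bigl|\log\frac{z+i}{w_j+i}\Bigr|\le L\tau,\ \ h(z)\ge\frac\tau L\Bigr\}.$$
We claim that each solution of \eqref{loewner} with $z_t\in\mathcal B_j$ satisfies
\begin{equation}\label{step2}
I_t\le C\Lambda\qquad\text{and}\qquad z_0\in S_{j,L}\ \text{ with }L=e^{C\Lambda}.
\end{equation}
Note first that $|\log\frac{z_t+i}{w_j+i}|\le h(w_j)\le C\tau$.

Let $t\ge1$. Then $\Psi_t(z_t)\le C\log n$, so $I_t/2+\Psi_0(z_0)\le C\Lambda$ by Lemma \ref{lyapunov}. This bounds $I_t$ and $1/h(z_0)$. By \eqref{crude}, $\int_0^tJ_s\,ds$ and hence $|\log\frac{z_0+i}{z_t+i}|$ are at most $C(\log n+t)\le Cn$.

Let $t<1$. Then $\tau n^{-C}\le h(z_t)\le C\tau$. By \eqref{crude}, $h(z_0)\ge e^{-C}h(z_t)$ and $h(z_0)^2\le h(z_t)^2+Ct\le C\tau^2$. Using \eqref{crude} again, we get
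$$I_t\le\int_0^tJ_s\,ds\le2\log\frac{h(z_0)}{h(z_t)}+C\le C\log n,\qquad\Bigl|\log\frac{z_0+i}{z_t+i}\Bigr|\le C\tau\sqrt{\log n}.$$
This proves \eqref{step2} in both cases.

\emph{Step 3: An exponential martingale.} Fix $z_0\in\HH$. The forward solution $(z_s)$ is adapted and exists up to a lifetime $T(z_0)$. We have $u_0=0$, and by \eqref{difference} the terms with $E$ in \eqref{hj} and \eqref{ito} cancel against the motion of $z_s$. Hence $Nu_s(z_s)=M_s+A_s$, where $M$ is a continuous local martingale on $[0,T(z_0))$ with $M_0=0$, and
$$\langle M\rangle_s=\frac4\beta\int_0^s\!\!\int\frac{p(x)y_r^2}{|z_r-x|^4}\,d\mu_{N,r}\,dr\le4I_s,\qquad|A_s|\le\int_0^s\!\!\int\Bigl|\Im\frac{p(x)}{(z_r-x)^2}\Bigr|\,d\mu_{N,r}\,dr\le2I_s.$$
We stop the positive local martingales $\exp(\pm M-\langle M\rangle/2)$ when $z_s$ leaves a large compact set. Fatou's lemma then yields
\begin{equation}\label{step3}
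\EE\,\mathcal E(z_0)\le2\qquad\text{for}\qquad\mathcal E(z_0):=\mathbf 1_{\{T(z_0)>t\}}\exp\bigl(N|u_t(z_t)|-4I_t\bigr).
\end{equation}

\emph{Step 4: Integration over the starting point.} Let $\mathcal A=y^{-2}dx\,dy$ be the hyperbolic area. It has the density $h^{-2}$ in the coordinate $\log(z+i)$, so $\mathcal A(S_{j,L})\le\pi L^4$. Therefore
$$\varrho_j:=\sum_{l\ge1}2^{-l}\,\pi^{-1}e^{-4l}\,\mathcal A|_{S_{j,e^l}}$$
is a deterministic measure of mass at most $1$. By \eqref{step3}, $\Xi_j:=\int\mathcal E\,d\varrho_j$ has expectation at most $2$. Next, $V_s'(z)=-\int p(x)(z-x)^{-2}d\nu_s-2a$, and so
$$\frac d{ds}\log\frac{|\partial z_s/\partial z_0|}{y_s}=\int\frac{2p(x)y_s^2}{|z_s-x|^4}\,d\nu_s(x)\le2\Theta_s.$$
Thus the Jacobian of $z_0\mapsto z_t$ with respect to $\mathcal A$ is at most $e^{4I_t}$. By Lemma \ref{backward}, each point of $\mathcal B_j$ is the endpoint of a solution. We restrict the integral $\Xi_j$ to the starting points of these solutions and change variables. By \eqref{step2}, and because $e^{N|u_t|}$ is subharmonic,
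$$\Xi_j\ge e^{-C\Lambda}\int_{\mathcal B_j}e^{N|u_t|}\,d\mathcal A\ge e^{-C'\Lambda}\,e^{N|u_t(w_j)|}.$$
Together with \eqref{step1} this gives
$$Nd_t\le C\log n+C\int_0^td_s\,ds+\Bigl(\log\sum_j\Xi_j\Bigr)_+.$$
The last term exceeds $\log(2N)+x$ with probability at most $e^{-x}$, so its $L^k$-norm is at most $\log(2N)+k$. The inequalities of Minkowski and Gronwall complete the proof.
\end{proof}

\section{Free Hua-Pickrell flows for large times}\label{sec-long}

In this section we show that a flow is a transport with almost constant velocities in the variable $\log|x|$ far from the origin, and that it is close to an equilibrium near the origin. Theorem \ref{longtime} follows from these two facts. For $t\ge2$ and $\ell\ge0$ we put
$$m(t,\ell):=\int\frac{e^{2\ell}\,d\mu_t(x)}{e^{2\ell}+x^2}=c+\Re W_t(ie^\ell),\qquad M^\pm(t,\ell):=\mu_t(\{\pm x>e^\ell\}),\qquad\delta:=\frac1t+e^{-\ell/2}.$$
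The function $m(t,\cdot)$ is continuous and increases to $1$.

\begin{lemma}\label{scales}
For $t\ge2$ and $\ell\ge0$:
\begin{enumerate}
\item[\rm(1)] $|\Im W_t(ie^\ell)|+|\partial_\ell W_t(ie^\ell)|+\mu_t(\{e^\ell\le|x|\le e^{\ell+1}\})\le C\delta$;
\item[\rm(2)] $m=1-M^+-M^-+O(\delta)$ and $U_t(ie^\ell)=\frac\pi2(1+M^+-M^-)+O(\delta)$;
\item[\rm(3)] $m(t,\ell)\le\bigl(c+\frac\ell{2t}\bigr)_++C\,\frac{\log t}t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{W-lambda} and $|G_t|\le1/y$, we have $|\Im W_t|\le C\delta$ for $y\ge e^\ell/2$. The gradient estimate for harmonic functions and \eqref{two-point} give (1). The functions $e^{2\ell}/(e^{2\ell}+x^2)$ and $\arg(ie^\ell-x)$ differ from the step functions in (2) by $O(e^{-|\log|x|-\ell|})$. So (2) follows by summing (1) over the scales, the interval $[-1,1]$ contributing $O(e^{-\ell})$.

In (3) we may assume that $m\ge1/t$ and $(m-c)t\ge100$. At $z=ie^\ell$ we have $y|G_t|\ge m$. Hence $|G_t|^{-1}\le te^\ell$ and $m-c\le\alpha_t\le C$. Lemma \ref{char}(4) now gives $2(m-c)t\le\ell+C\log t$.
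\end{proof}

\begin{lemma}\label{transport}
There is $K_1=K_1(\Gamma)$ with the following property. Let $2\le T\le t_1\le t_2$, and let $(\ell_s)_{s\in[t_1,t_2]}$ be a $C^1$-path with $\ell_s\ge2\log T$.
\begin{enumerate}
\item[\rm(1)] If $\dot\ell_s=v$ is constant with $|v|\ge1/T$, then $\psi(s):=m(s,\ell_s)-c-v/2$ satisfies $\psi(t_2)_\pm\le\psi(t_1)_\pm+C/T$.
\item[\rm(2)] If $\dot\ell_s=2(m(s,\ell_s)-c)$ and $|\dot\ell_{t_2}|\ge K_1/T$, then $m$, $M^+$ and $M^-$ vary by at most $C/T$ along the path.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=W_s(ie^\ell)$ and $U=U_s(ie^\ell)$. Then $\partial_\ell U=\Im w$. By \eqref{pde}, \eqref{energy} and \eqref{hj}, we have $\partial_sw=-2w\,\partial_\ell w+O(e^{-\ell})$ and $\partial_sU=-\Im(w^2)+O(e^{-\ell})$. With Lemma \ref{scales}(1) this gives
\begin{equation}\label{burgers}
\bigl(\partial_s+2(m-c)\partial_\ell\bigr)m=O(\delta^2),\qquad\bigl(\partial_s+2(m-c)\partial_\ell\bigr)U=O(\delta^2).
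\end{equation}
On an interval where $|\dot\ell_s|\ge1/T$ we have $\int\delta^2ds\le2\int(s^{-2}+e^{-\ell_s})\,ds\le4/T$.

In case (1), $\dot\psi=-2\psi\,\partial_\ell m+O(\delta^2)$ with $\partial_\ell m\ge0$, and the claim follows. In case (2), consider the largest interval ending in $t_2$ on which $|\dot\ell_s|\ge1/T$. There $m$, $U$ and $\dot\ell$ vary by $O(1/T)$. For large $K_1$ this interval must therefore be $[t_1,t_2]$. As $\delta\le2/T$, Lemma \ref{scales}(2) gives the claim for $M^\pm$.
\end{proof}

We turn to the region near the origin. For $m\ge0$ let $\sigma_m:=0$ if $c\le0$, and
$$d\sigma_m(x):=\frac{\sqrt{\bigl(c^2-b^2+2bcx-(c-m)_+^2\,p(x)\bigr)_+}}{\pi p(x)}\,dx\qquad\text{if }c>0.$$
These measures increase with $m$, and $\sigma_1=\mu_\infty$. The mass of $\sigma_m$ is $\min(m,c_+)$. Indeed, for $0<m<c$ the polynomial $P(z)=(c-m)^2p(z)-2bcz+b^2-c^2$ has two real zeros. The branch $\sqrt P\sim(c-m)z$ maps $\HH$ into $\HH$, so $\sqrt{P(i)}=ci-b$. Thus $(cz-b-\sqrt P)/p$ has no poles at $\pm i$. It is therefore the Cauchy transform of $\sigma_m$, and it behaves like $m/z$ at infinity. The other cases follow by monotone convergence. In particular, in the total variation norm,
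\begin{equation}\label{sigma-lip}
\|\sigma_m-\sigma_{m'}\|=|\min(m,c_+)-\min(m',c_+)|.
\end{equation}

\begin{proposition}\label{local-eq}
Let $t\ge2$, $\ell\ge2\log t$ and $\mathcal I=[-e^\ell,e^\ell]$. Then every flow satisfies
$$\bigl\|\,\mu_t|_{\mathcal I}-\sigma_{\mu_t(\mathcal I)}\bigr\|\le C\ell/t.$$
\end{proposition}

\begin{proof}
Let $\bar m:=\mu_t(\mathcal I)$. By Lemma \ref{scales}, $\bar m=m(t,\ell)+O(1/t)$ and $\bar m\le c_++C\ell/t$. This settles the case $c\le0$, so let $c>0$. We regard $\lambda=\kappa+i\gamma$ as a function of $z$. By \eqref{W-lambda},
$$\kappa(ie^\ell)\le|\bar m-c|+C/t\le c-\bar m+C\ell/t.$$
The function $H:=\Re\cosh(t\lambda/8)=\cosh(t\kappa/8)\cos(t\gamma/8)$ is harmonic on $\HH$, because $\cosh(t\lambda/8)$ is entire in $\lambda^2$. By Lemma \ref{char}(2), $e^{t\kappa/8}/3\le H\le e^{t\kappa/8}$. The function $G_t$, and thus $\kappa$, has boundary values almost everywhere on $\R$. Fatou's lemma and Harnack's inequality yield
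$$\int e^{t\kappa(x)/8}\frac{dx}{\pi p(x)}\le3H(i)\le3e^\ell H(ie^\ell)\le3e^{\ell+t\kappa(ie^\ell)/8}.$$
Hence $\mathcal N:=\{x:\kappa(x)>\kappa(ie^\ell)+16\ell/t\}$ has Cauchy measure at most $3e^{-\ell}\le3t^{-2}$. Outside $\mathcal N$ we have $\kappa(x)\le c-m'$, where $m':=\bar m-C\ell/t\le c$ with a suitable $C$. We may assume that $m'>0$, as otherwise both measures in the claim have mass $O(\ell/t)$.

By \eqref{energy}, $(pG_t+b-cz)^2=\lambda^2p-2bcz+b^2-c^2$. We take boundary values and use $(\Im w)^2\ge-\Re(w^2)$ and $\Re\lambda^2\le\kappa^2$. For the density $f_t$ of $\mu_t$ we get, almost everywhere,
$$\bigl(\pi p(x)f_t(x)\bigr)^2\ge c^2-b^2+2bcx-\kappa(x)^2p(x).$$
So $\mu_t\ge\sigma_{m'}$ outside $\mathcal N$. The density of $\sigma_{m'}$ is at most $C\sqrt{1+|x|}/p(x)$. Splitting at $|x|=t^2$, we find that $\sigma_{m'}(\mathcal N\cup(\R\setminus\mathcal I))\le C/t$. Thus $\mu_t|_{\mathcal I}$ and $\sigma_{\bar m}$ have mass at most $\bar m$, and both dominate the measure $\sigma_{m'}|_{\mathcal I\setminus\mathcal N}$ of mass $\bar m-O(\ell/t)$. This proves the claim.
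\end{proof}

\begin{proof}[Proof of Theorem \ref{longtime}]
We begin with (2). By Lemma \ref{scales}(2) it suffices to study $m(t,vt)$, and Lemma \ref{scales}(3) gives the upper bound. Let $0<v'<v$ and $T\ge\max(2,1/v')$. For large $t$ we apply Lemma \ref{transport}(1) on $[T,t]$ to $\ell_s=vt-v'(t-s)$. This gives
$$m(t,vt)\ge\min\bigl(m(T,\ell_T),\,c+v'/2\bigr)-C/T.$$
For $t\to\infty$ we have $\ell_T\to\infty$ and so $m(T,\ell_T)\to1$. Now let $T\to\infty$ and $v'\to v$.

By (2), \eqref{sigma-lip} and Proposition \ref{local-eq}, $\limsup_{t\to\infty}\|\mu_t|_{[-e^{vt},e^{vt}]}-\mu_\infty\|\le Cv$ for every $v>0$. This proves the convergence on compact sets. For $a\ge0$ the limit has mass $1$, so the convergence holds on $\R$.
\end{proof}

\section{Rigidity for all times}\label{sec-all}

We now complete the proof of Theorem \ref{main}. In this section the constants may also depend on $D$. We take $\mu_0=\mu_{N,0}$, and as $d_K\le1$ we may assume that $N$ is large in terms of $\Gamma$ and $D$. Put
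$$\eps:=\frac{\log N}N,\qquad\Delta:=4(D+5)\log N.$$
The first lemma is a counterpart of Lemma \ref{transport} for the particles. It says that a gap of width $2\Delta$ in the variable $\log|x|$ persists and moves with a known velocity.

\begin{lemma}\label{gap}
Let $0\le k\le n\le N$ be integers. Let $\ell^+,\ell^-\colon[T,t]\to[2\Delta,\infty)$ be affine functions with slopes $v^\pm$, where $|v^\pm|\ge1/N$ and
$$v^+=2\Bigl(\frac nN-c\Bigr)+\frac{1-2/\beta}N,\qquad v^-\ge2\Bigl(\frac kN-c\Bigr)+\frac1N\quad\text{if }k\ge1.$$
We also allow $\ell^+\equiv\infty$ if $n=N$, and $\ell^-\equiv\infty$ if $k=0$. Start \eqref{sde} at time $T$ with distinct particles, of which $n$ ``inner'' ones satisfy $\log|x|\le\min(\ell^+_T,\ell^-_T)-\Delta$ and $N-n$ ``outer'' ones satisfy $\log|x|\ge\ell_T^++\Delta$. Then, with probability at least $1-CN^{-D-2}$:
\begin{enumerate}
\item[\rm(1)] at time $t$, each outer particle has its original sign and modulus larger than $e^{\ell_t^+}$;
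\item[\rm(2)] at time $t$, the $k$ lowest inner particles lie in $(-\infty,e^{\ell_t^-}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the first time at which an inner particle has modulus $N^{-2}e^{\ell_s^+}$ or an outer particle has modulus $N^2e^{\ell_s^+}$, with $\theta=\infty$ if this does not happen. We compute drifts before time $\theta$.

\emph{Inner particles.} Choose a smooth nondecreasing $f$ with $f=0$ on $(-\infty,1]$ and $f(x)=x^{1/4}$ on $[2,\infty)$. Then
\begin{equation}\label{pair}
(1+xx')\,\frac{f'(x)-f'(x')}{x-x'}\le C\qquad(x\ne x').
\end{equation}
Indeed, the left side is nonpositive if $|x|,|x'|\ge2$, and otherwise it is bounded because $f'$ is bounded and Lipschitz. For $l\le n$ let $S_l$ be the sum of $f(X_j)$ over the $l$ lowest inner particles. For pairs within this group we use \eqref{pair}. For $x\ge1$ in the group and $x'$ outside of it we write $\frac{1+xx'}{x-x'}=-x+\frac{p(x)}{x-x'}$. The last term is negative if $x'>x$. Otherwise $x'$ is a negative outer particle, and the term is at most $2N^{-4}x$. On $[2,\infty)$ we have $xf'=f/4$ and $pf''\le-3f/16$. So the drift of $S_l$ is at most
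\begin{equation}\label{inner-drift}
\frac14\Bigl[2\Bigl(\frac lN-c\Bigr)-\frac3{2\beta N}+\frac4{N^4}\Bigr]S_l+CN.
\end{equation}
The bracket is at most $v^+$ for $l=n$, and at most $v^-$ for $l=k\ge1$. By reflection, the bound for $l=n$ also holds for the sum $\tilde S_n$ of $f(-X_j)$ over all inner particles.

\emph{Outer particles.} Let $\varphi(x)=|x|^{-1/4}$, and let $S'$ be the sum of $\varphi(X_j)$ over the outer particles. Since $x\varphi(x)$ is increasing,
$$xx'\,\frac{\varphi'(x)-\varphi'(x')}{x-x'}=\frac{\varphi(x)+\varphi(x')}4-\frac{x\varphi(x)-x'\varphi(x')}{4(x-x')}\le\frac{\varphi(x)+\varphi(x')}4.$$
Outer particles have modulus at least $N^4$, and $|\frac{1+xx'}{x-x'}|\le4N^{-4}|x|$ if $x$ is outer and $x'$ is inner. Hence, for large $N$, the drift of $S'$ is at most
$$\frac14\Bigl[2a+\frac{2(N-n-1)}N+\frac5{2\beta N}+\frac C{N^4}\Bigr]S'=\frac14\Bigl[-v^+-\frac1N+\frac1{2\beta N}+\frac C{N^4}\Bigr]S'\le-\frac{v^+}4S'.$$

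\emph{Conclusion.} If $\ell^+$ is finite, consider the nonnegative process $e^{-\ell_s^+/4}(S_n+\tilde S_n)+e^{\ell_s^+/4}S'$. It starts below $Ne^{-\Delta/4}$, and it is at least $N^{-1/2}$ at time $\theta$. Its drift is at most $CNe^{-\ell_s^+/4}$. As $|v^+|\ge1/N$ and $\ell^+\ge2\Delta$, the integral of this bound over $[T,t]$ is at most $CN^2e^{-\Delta/4}$. Optional stopping gives $\PP(\theta\le t)\le CN^{5/2}e^{-\Delta/4}\le CN^{-D-2}$, which proves (1). In the same way, for $k\ge1$, \eqref{inner-drift} gives $\EE\bigl[e^{-\ell_t^-/4}S_k(t)\mathbf 1_{\{\theta>t\}}\bigr]\le CN^2e^{-\Delta/4}$. Markov's inequality proves (2).
\end{proof}

The actual configuration at time $N$ need not have such a gap. We create one by moving $O(\log N)$ particles, and then use the comparison principle of the appendix. Let $M_N^\pm(t,\ell):=\mu_{N,t}(\{\pm x>e^\ell\})$.

\begin{proposition}\label{outer}
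For all $t\ge N$ and $\ell\ge2\Delta$,
$$\PP\bigl(|M_N^\pm(t,\ell)-M^\pm(t,\ell)|>C\eps\bigr)\le CN^{-D-2}.$$
\end{proposition}

\begin{proof}
By the symmetry $(x,b)\mapsto(-x,-b)$ it suffices to treat $M^+$. We use Lemma \ref{transport} with $T=N$; its errors $O(1/N)$ are small compared with $\eps$. By Lemma \ref{scales}(3) we can fix $K=K(\Gamma,D)\ge1$ with
\begin{equation}\label{floor}
m(s,2\Delta)<c_++K\eps/2\qquad\text{for all }s\ge N.
\end{equation}
We assume that $5K\eps<1$ and write $m^*:=m(t,\ell)$.

\emph{Step 1: The line $\ell^+$.} If $m^*>1-4K\eps$, put $n:=N$ and $\ell^+:\equiv\infty$. Otherwise there is $\ell'\ge\ell$ such that $m':=m(t,\ell')$ satisfies
$$m^*\le m'\le m^*+2K\eps,\qquad|m'-c_+|\ge K\eps.$$
In particular $|m'-c|\ge K\eps$. Solve $\dot\ell_s=2(m(s,\ell_s)-c)$ backward from $\ell_t=\ell'$. As long as $\ell_s\ge2\Delta$, Lemma \ref{transport}(2) gives $m(s,\ell_s)=m'+O(1/N)$. If $m'<c_+$, the path increases backward in time. If $m'>c_+$, it cannot reach $2\Delta$, by \eqref{floor}. Thus $\ell_s\ge2\Delta$ on $[N,t]$. By Lemmas \ref{transport}(2) and \ref{scales}(2), and since $M^\pm$ are monotone in $\ell$,
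\begin{equation}\label{line-plus}
m(N,\ell_N)=m^*+O(\eps),\qquad M^\pm(N,\ell_N)=M^\pm(t,\ell')+O(1/N)=M^\pm(t,\ell)+O(\eps).
\end{equation}
Let $n:=\lceil N(m'+K\eps/2)\rceil\le N$, define $v^+$ as in Lemma \ref{gap}, and put $\ell_s^+:=\ell_N+v^+(s-N)$. Then $v^+=2(m'-c)+K\eps+O(1/N)$. Hence $|v^+|\ge1/N$ and $v^+\ge\dot\ell_s$. It follows that $\ell_s^+\ge\ell_s\ge2\Delta$ and $\ell_t^+\ge\ell$.

\emph{Step 2: The line $\ell^-$.} If $m^*\le K\eps$, put $k:=0$ and $\ell^-:\equiv\infty$. Otherwise let $\ell_s^-:=\ell-v^-(t-s)$ with
$$v^-:=\begin{cases}2(m^*-c)-K\eps&\text{if }m^*\ge c_++K\eps,\\ 2(m^*-c)-3K\eps&\text{if }m^*<c_++K\eps.\end{cases}$$
In the first case $v^-\ge K\eps$. In the second case $c>0$, so $v^-\le-K\eps$. In both cases $m^*-c-v^-/2\ge K\eps/2$. Going backward from $t$, Lemma \ref{transport}(1) therefore gives
\begin{equation}\label{line-minus}
m(s,\ell_s^-)\ge m^*-C/N
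\end{equation}
as long as $\ell_s^-\ge2\Delta$. As in Step 1, this is the case on all of $[N,t]$. Let $k$ be the largest integer in $[0,n]$ which is admissible in Lemma \ref{gap}. In all cases we now have $n/N=m^*+O(\eps)$ and $n-k=O(\log N)$.

\emph{Step 3: A configuration with a gap.} At least one of the two lines is finite. By \eqref{line-plus}, \eqref{line-minus} and Lemma \ref{scales}(1),(2), the set
$$\bigl\{x:\ \min(\ell_N^+,\ell_N^-)-\Delta\le\log|x|\le\ell_N^++\Delta\bigr\}$$
has mass $O(\eps)$ under the flow at time $N$, and the masses beyond it on the two half lines are $M^\pm(t,\ell)+O(\eps)$. Choose integers $n_\pm\ge0$ with $n_++n_-+n=N$ and $n_\pm/N=M^\pm(t,\ell)+O(\eps)$. Take the quantiles of the flow at time $N$ at the levels $(j-\frac12)/N$. By moving $O(\log N)$ of them, we obtain a deterministic configuration $x'$ as in Lemma \ref{gap} with $n_+$ positive and $n_-$ negative outer particles. Let $X'$ solve \eqref{sde} with start in $x'$ at time $N$. Since $\ell_t^+\ge\ell$, and $\ell_t^-=\ell$ if $k\ge1$, Lemma \ref{gap} shows that
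\begin{equation}\label{count}
n_+\le\#\{j:X'_{j,t}>e^\ell\}\le n_++n-k
\end{equation}
with probability at least $1-CN^{-D-2}$.

\emph{Step 4: Comparison.} By Proposition \ref{short} there is an integer $l=O(\log N)$ such that, with probability at least $1-N^{-D-2}$, the empirical measures of $x'$ and of $X$ at time $N$ have Kolmogorov distance at most $l/N$. On this event $X_{j,N}\le x'_{j+l}$ and $x'_j\le X_{j+l,N}$ for $j\le N-l$. We condition on the past up to time $N$ and apply Lemma \ref{comparison} to each of these two relations, with a separate coupling for each. This transfers the two bounds in \eqref{count} from $X'$ to $X$, with an additional error $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{short} we may assume that $t>2N$. Let $\mathcal I:=[-e^{2\Delta},e^{2\Delta}]$. We apply Proposition \ref{outer} with $\ell=2\Delta$ and, for each sign and each $j$ with $0<j/N<M^\pm(t,2\Delta)$, with one $\ell$ for which $M^\pm(t,\ell)=j/N$. By monotonicity, with probability at least $1-CN^{-D-1}$, the distribution functions of $\mu_{N,t}$ and $\mu_t$ differ by $O(\eps)$ outside $\mathcal I$.

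Let $\mu'$ be the measure obtained by running the flow for the time $N$ from $\mu_{N,t-N}$. By the Markov property and Proposition \ref{short}, $d_K(\mu_{N,t},\mu')\le C\eps$ with probability at least $1-N^{-D-1}$.

On the intersection of the two events, the distribution functions of $\mu'$ and $\mu_t$ differ by $O(\eps)$ outside $\mathcal I$. In particular, $\mu'(\mathcal I)=\mu_t(\mathcal I)+O(\eps)$. Both measures are values at time $N$ of flows, started in $\mu_{N,t-N}$ and in $\mu_{t-N}$. So Proposition \ref{local-eq} and \eqref{sigma-lip} give
$$\bigl\|\,\mu'|_{\mathcal I}-\mu_t|_{\mathcal I}\bigr\|\le C\Delta/N+|\mu'(\mathcal I)-\mu_t(\mathcal I)|\le C\eps.$$
Hence $d_K(\mu',\mu_t)\le C\eps$, and thus $d_K(\mu_{N,t},\mu_t)\le C\eps$. For large $N$ the exceptional probability is at most $N^{-D}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Let $X_0$ have the law $\rho_N$, independently of the Brownian motions, and let $(\mu_t)$ be the random flow with $\mu_0=\mu_{N,0}$. By Theorem \ref{longtime}, $d_K(\mu_t,\mu_\infty)\to0$ for every value of $X_0$. As $X$ is stationary, it follows for fixed $N$ and $t\to\infty$ that
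\begin{equation}\label{stationary}
d_K(\mu_{N,t},\mu_t)\longrightarrow d_K(\mu_{N,0},\mu_\infty)\qquad\text{in distribution.}
\end{equation}
Theorem \ref{main}, applied conditionally on $X_0$, now gives (1).

For $a=b=0$, the Cayley transform maps $\rho_N$ to the circular $\beta$-ensemble and $\mu_\infty$ to the uniform distribution on the circle. Let $\mathcal D_N$ be the supremum over all arcs of the distance between the number of points in the arc and its expectation. Chhaibi, Madaule and Najnudel proved that the random variables $\pi\sqrt{\beta/8}\,\mathcal D_N-\log N+\frac34\log\log N$ are tight; see Corollary 1.3 of \cite{CMN}. Since $\mathcal D_N\le2N\,d_K(\mu_{N,0},\mu_\infty)$, (2) follows by taking expectations in \eqref{stationary}.
\end{proof}

\section{Appendix: A comparison principle for the Hua-Pickrell SDEs}

Dyson Brownian motions preserve the coordinatewise order; see Lemma 4.3.6 of \cite{AGZ}, and \cite{BDLL} for a systematic use of this fact. We need the following version for \eqref{sde}, with a shift of the indices.

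\begin{lemma}\label{comparison}
Let $0\le l<N$, and let $x,x'$ lie in the interior of $C_N^A$ with $x_j\le x'_{j+l}$ for $j\le N-l$. Let $X,X'$ solve \eqref{sde} with start in $x,x'$ and with Brownian motions satisfying $B_j=B'_{j+l}$ for $j\le N-l$. Then, almost surely, $X_{j,t}\le X'_{j+l,t}$ for all $t\ge0$ and $j\le N-l$.
\end{lemma}

\begin{proof}
By It\^o's formula, $Y_j:=\operatorname{arsinh}X_j$ satisfies
$$dY_j=\frac2{\sqrt{\beta N}}\,dB_j+\Bigl[\Phi_0(Y_j)+\frac2N\sum_{k\colon k\ne j}\frac{\cosh Y_j}{\sinh Y_j-\sinh Y_k}\Bigr]dt$$
with a smooth function $\Phi_0$, and so does $Y'_j:=\operatorname{arsinh}X'_j$ with $B'_j$. On the convex set $\{u_1<\ldots<u_{N-l}\}$ let $\Phi_j(u)$ be the same bracket, formed with these $N-l$ points only. Then $\partial_k\Phi_j\ge0$ for $k\ne j$. For $j\le N-l$, the terms with $k>N-l$ in the drift of $Y_j$ are negative, and the terms with $k\le l$ in the drift of $Y'_{j+l}$ are positive. So $\xi_j:=Y_j-Y'_{j+l}$ is continuously differentiable, and coordinatewise
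$$\dot\xi\le\Phi(Y_1,\ldots,Y_{N-l})-\Phi(Y'_{l+1},\ldots,Y'_N)=A(t)\,\xi.$$
Here $A(t)$ is the average of the Jacobian matrix of $\Phi=(\Phi_1,\ldots,\Phi_{N-l})$ over the segment between the two points. Its off-diagonal entries are nonnegative, and it is locally bounded in $t$ because there are no collisions. Gronwall's lemma, applied to $\sum_j(\xi_j)_+^2$, shows that $\xi\le0$ for all times.
\end{proof}

\end{document}
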